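\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\slh}{\widehat{sl(2,\mathbb{R})}}

\begin{document}
\title{A midpoint formula for the continuous series of $\widehat{sl(2,\mathbb{R})}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frenkel and Zeitlin that their renormalized correlators define $\slh$-modules with a Hermitian form. We sum all the diagrams in closed form. The sum depends only on a product of first-order differential operators, so the correlators inherit the commutation relations of these operators.
\end{abstract}
\maketitle

\section{Introduction}

The quantum group $U_q(sl(2,\mathbb{R}))$ has a continuous series of representations that is closed under tensor products \cite{PT}, and the Kazhdan--Lusztig correspondence \cite{KL} leads one to look for a similar series for $\slh$. Frenkel and Zeitlin \cite{FZ} proposed candidates. They built currents from the loop $ax+b$-algebra and a Heisenberg field, expanded the divergent correlators of these currents in diagrams, and prescribed a renormalization with a free parameter $\mu_k$ for the loops of each length $k$. Their main result \cite[Theorems 4.2.a, 4.2.b, 4.3]{FZ} states that the renormalized correlators have a limit on the circle, satisfy the relations of $\slh$, and define a module with a Hermitian form.

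The argument of \cite{FZ}, surveyed in \cite{Z}, is the only one we know. It exchanges two neighboring currents and follows the diagrams through the exchange, to see which of them cancel and which reassemble into the commutator. This is done for trees, then for loops, and then for the extra diagrams that come from unitary representations of the loop $ax+b$-algebra.

In this paper no diagram is followed through a commutator. Written with all derivatives on the right, the currents are well-defined first-order operators $\pi(f)$ on functions of a loop $q$. If $t_j^2=0$, the product $\prod_j(1+t_j\pi(f_j))$ is a substitution $q\mapsto g(q)$ followed by a multiplication. We observe that the trees of \cite{FZ} are the Taylor expansion of the solution of
\[
\tfrac12\big(q+g(q)\big)=x,
\]
where $x$ is the Gaussian field. The loops then add up to a function of $g'(q)$, and the extra diagrams to a function of $q-g(q)$. The whole sum thus depends only on the product of the operators and not on its factorization. This gives the commutation relations in all three theorems at once.

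We prove the result for the correlators of \cite{FZ} themselves, for all $\mu_k$ and for both families of currents, without using any proposition of that paper. We include the convergence estimate, which is not written out there. Besides three misprinted signs, two points of the original statement need correction. The variances $\xi_m$ of the field must satisfy $\sum|m|\xi_m<\infty$, whereas \cite{FZ} asks only for $\sum\xi_m<\infty$. Also, the extra diagrams must be evaluated in the order used in the proof of \cite[Theorem 4.3]{FZ}. We show that the limit can fail to exist if either condition is dropped.

The currents, the diagrams, their division into trees and one-loop graphs, and the renormalization are due to Frenkel and Zeitlin. The operators $\pi(f)$ are a form of the first free field realization of Jakobsen--Kac \cite{JK} and Bernard--Felder \cite{BF}; see \cite{CF}. Expanding the solution of an implicit equation in trees goes back to Cayley and Butcher \cite{Bu}, and loops with attached trees are the ``aromas'' of numerical analysis; see \cite{FMM}. The midpoint is suggested by the classical link between symmetric ordering and the midpoint rule \cite{Be}.

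Section 2 introduces the operators $\pi(f)$. Section 3 recalls the renormalized correlators and proves that they converge. Section 4 contains the summation formula, the main theorem, and remarks on the hypotheses.

\section{A realization of $\slh$ by differential operators}

\noindent{\bf 2.1. Definitions.}
Let $\gamma=i$ or $\gamma=1$, corresponding to the algebras $\widehat{\mathcal K}$ and $\widehat{\mathcal A}$ of \cite{FZ}, and put $\sigma=\gamma^2$. Let $\s$ be the span of the functions $1$ and $e_\pm(x)=e^{\pm\gamma x}$, to which we assign the \emph{charges} $0$ and $\pm1$. Under the bracket $[v,w]=v'w-vw'$, the real-valued elements of $\s$ form $sl(2,\mathbb R)$. We use the invariant symmetric form with $(1,1)=-1$, $(e_+,e_-)=2$ and $(1,e_\pm)=(e_\pm,e_\pm)=0$.

The symbol $\int$ denotes the mean over $u\in S^1$. A dot is the derivative in $u$, and a prime is the derivative in $x$. Fix $\kappa>0$. The affine algebra $\widehat\s$ is spanned by a central element $C$ and the \emph{basic} elements $f=\varphi(u)v(x)$, where $\varphi$ is a trigonometric polynomial and $v\in\{1,e_+,e_-\}$. Its bracket, and the involution defining the real form $\slh$, are
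\begin{equation}\label{bracket}
[\varphi v,\psi w]=\varphi\psi[v,w]+2i\kappa(v,w)\Big(\int\varphi\dot\psi\Big)C,
\qquad f^*=-\bar f,\quad C^*=C.
\end{equation}

Let $[\rho_m,\rho_k]=2\kappa m\delta_{m,-k}$ and $\rho_m^*=\rho_{-m}$. We write $\langle\cdot\rangle_p$ for the expectation in the Fock vacuum, on which $\rho_0=p\in\mathbb R$ and $\rho_m=0$ for $m>0$. Put $\rho(u)=\sum\rho_me^{-i\sigma mu}$, and $\rho(A)=\int A\rho$ for a smooth function $A$ on the circle. These operators act on the subspace that they generate from the vacuum in the completed Fock space, and
\begin{equation}\label{heis}
[\rho(A),\rho(B)]=2i\sigma\kappa\int A\dot B .
\end{equation}

\noindent{\bf 2.2. The operators.}
For a smooth real loop $x$ and $\chi\in C^\infty(S^1\times\mathbb R)$, write $\chi(x)$ for the function $u\mapsto\chi(u,x(u))$. Let $\mathcal O$ be the algebra of operator-valued functions of $x$ generated by all $\int\chi(x)$ and $\rho(\chi(x))$. Differentiation in the direction $f(x)$ is a derivation $\p_f$ of $\mathcal O$, which replaces $\chi$ by $f\chi'$ in a generator.

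Define a linear map $v\mapsto\hat v$ by $\hat1=-x$ and $\hat e_\pm=\pm\gamma^{-1}e_\pm$. Put $\pi(C)=1$ and, for $f=\varphi v$,
\[
\pi(f)=-\p_f+c_f,\qquad c_f(x)=i\sigma\rho\big(f'(x)\big)-i\kappa\int\dot\varphi\,\hat v(x),
\]
where $c_f$ acts on $\mathcal O$ by left multiplication.\\

\noindent{\bf Proposition 2.1.} {\it The map $\pi$ is a representation of $\widehat\s$.}\\

\noindent{\bf Proof.} Let $f=\varphi v$ and $h=\psi w$. Then
\[
[\pi(f),\pi(h)]=-\p_{f'h-fh'}-\p_fc_h+\p_hc_f+[c_f,c_h].
\]
The first term is the required one. So are the terms containing $\rho$, because $f''h-fh''=(f'h-fh')'$. By \eqref{heis}, the scalar terms add up to $i\kappa I$, where
\[
I=\int\Big(\varphi\dot\psi\,v\hat w'-\dot\varphi\psi\,\hat v'w-2\sigma\varphi v'\tfrac{d}{du}(\psi w')\Big)
\]
and all functions are evaluated on the loop $x$. By antisymmetry there are four cases:
\[
\begin{array}{c|c|c|c|c}
v,\ w&1,\ 1&1,\ e_\pm&e_\pm,\ e_\pm&e_+,\ e_-\\ \hline
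{[v,w]}&0&\mp\gamma e_\pm&0&2\gamma\\
I&-2\int\varphi\dot\psi&\int e_\pm\frac{d}{du}(\varphi\psi)&-\int\frac{d}{du}(\varphi\psi e_\pm^2)&\int(4\varphi\dot\psi-2\gamma\varphi\psi\dot x)
\end{array}
\]
In each case $I=\int\big(2(v,w)\varphi\dot\psi-\widehat{[v,w]}\,\frac{d}{du}(\varphi\psi)\big)$, as \eqref{bracket} requires.\hfill$\blacksquare$

\section{Renormalized correlators}

\noindent{\bf 3.1. Currents and diagrams.}
This subsection restates the definitions of \cite{FZ}. For $z=re^{iu}$ in the unit disc, let
\[
x(z)=x_0+\sum_{m\ne0}x_mr^{|m|}e^{imu},\qquad x_{-m}=\bar x_m .
\]
The variables $x_0,x_1,x_2,\dots$ are independent. For $m\neq0$, $x_m$ is a rotation-invariant complex Gaussian with $\E|x_m|^2=\xi_m$. The zero mode is uniform on $[0,2\pi]$ if $\gamma=i$, and is a real Gaussian if $\gamma=1$. We assume that
\begin{equation}\label{xi}
\|\xi\|=\sum_{m\neq0}(1+|m|)\xi_m<\infty .
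\end{equation}
The field $\rho$ is extended to the disc by the same factors $r^{|m|}$. There are also an annihilation field $a$ and a creation field $b$, which kill the vacuum on the right and on the left respectively. They commute with $\rho$ and satisfy
\begin{gather*}
[a(z_j),x(z_k)]=[b(z_j),x(z_k)]=i\delta(z_j,z_k),\qquad [a(z_j),b(z_k)]=D(z_j,z_k),\\
\delta(z_j,z_k)=\sum_m(r_jr_k)^{|m|}e^{im(u_j-u_k)},\quad
D(z_j,z_k)=\sum_{|m|\le M}d_m(r_jr_k)^{|m|}e^{im(u_j-u_k)}.
\end{gather*}
The nonunitary representations of \cite{FZ} have $d_m=0$, and the unitary ones have $d_m=\xi_m^{-1}$ for $m\ne0$. We allow any real $d_m=d_{-m}$. The cutoff $M$ is removed last, after passing to the circle and testing against trigonometric polynomials. This is the order followed in \cite[Section 4.3]{FZ}, where the factors $\delta(z_j,z_k)$ become delta functions before $D$ is applied. For $d=0$ the cutoff plays no role.

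The currents are
\[
J_v(z)=\tfrac i2\big(b\,v(x)+v(x)\,a\big)+i\sigma\rho\,v'(x)+i\kappa\,\p_u\hat v(x),
\]
with all fields taken at $z$. In the notation of \cite{FZ}, $J^\pm=J_{e_\pm}$ and $J^3=2J_1$ for $\gamma=i$, while $E=J_{e_+}$, $F=-J_{e_-}$ and $H=-2J_1$ for $\gamma=1$.\footnote{With this dictionary, \eqref{bracket} gives the relations of \cite[Theorem 4.1]{FZ}, except for the signs of $[J^3,J^\pm]$ and $[H,H]$, which as printed there violate the Jacobi identity. For $\gamma=i$, the sign in \eqref{heis} is the one used in the proof of \cite[Proposition 4.2]{FZ}; the printed mode expansion of $\rho$ gives the opposite sign.}

To compute $\langle J_{v_1}(z_1)\cdots J_{v_n}(z_n)\rangle$ for $v_j\in\{1,e_\pm\}$, move each $a$ to the right and each $b$ to the left until a commutator absorbs it. Put
\[
\epsilon_{jk}=\tfrac12\operatorname{sgn}(j-k).
\]
The result is a sum over diagrams on the vertices $1,\dots,n$, in which each vertex $j$ does exactly one of the following.
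\begin{itemize}
\item[(a)] It carries $v_j$ and sends an arrow to some $k\ne j$, of weight $\epsilon_{jk}\delta(z_j,z_k)$.
\item[(b)] It carries $v_j$ and is paired with another vertex $k$ of this type by a dotted line, of weight $-\frac14D(z_j,z_k)$.
\item[(c)] It carries $i\sigma v_j'$ and a factor $\rho(z_j)$.
\item[(d)] It carries $i\kappa\hat v_j$, and $\p_{u_j}$ is applied to the value of the diagram.
\end{itemize}
The function carried by $j$ is differentiated once for each incoming arrow and evaluated at $x(z_j)$. One multiplies all the factors, keeping the $\rho$'s in order, and applies $\E$ and $\langle\cdot\rangle_p$.

A vertex sends at most one arrow. Hence each component of the graph of arrows is either a tree with a root of type (b), (c) or (d), or a loop with trees attached. A tree is \emph{neutral} if the charges of its $v_j$ add up to zero. Given real numbers $\mu_2,\mu_3,\dots$, the \emph{renormalized} correlator is defined by two rules.
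\begin{itemize}
\item[(R1)] In each loop of length $k$, one factor $\delta$ is replaced by $\mu_k$. On the circle it does not matter which one.
\item[(R2)] A diagram is discarded if a dotted line joins two non-neutral trees.
\end{itemize}
\medskip

\noindent{\bf 3.2. Passage to the circle.}
The only analysis we need is the following estimate.\\

\noindent{\bf Proposition 3.1.} {\it For fixed $d$ and $M$, each renormalized diagram is a distribution in $u_1,\dots,u_n$ that depends continuously on $(r_1,\dots,r_n)\in[0,1]^n$ and on $\xi$ in the norm \eqref{xi}.}\\

\noindent{\bf Proof.} For $\mathbf m\in\mathbb Z^n$ let $\omega(\mathbf m)=\prod_j(1+|m_j|)^{1/2}$. This weight is submultiplicative, so the Fourier series on $(S^1)^n$ with $\sum\omega(\mathbf m)|A_{\mathbf m}|<\infty$ form a Banach algebra $W$, in which $C^\infty$ embeds continuously. The covariances
\[
N_{jk}=\sum_{m\ne0}\xi_m(r_jr_k)^{|m|}e^{im(u_j-u_k)}
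\]
lie in $W$ and are continuous in $(r,\xi)$. The same then holds for the expectation of the product of the vertex functions. Indeed, by Gaussian integration it is a polynomial in the $N_{jk}$ times the exponential of a linear combination of them.

Move the derivatives $\p_{u_j}$ onto the test function. By dominated convergence, it remains to show that the Fourier coefficients of the product of the other factors are continuous in $r$ and uniformly $O(\omega(\mathbf m))$. Wick's theorem expands $\langle\rho\cdots\rho\rangle_p$ into factors $p$ and wavy lines $2\kappa\sum_{m>0}m(r_jr_k)^me^{-i\sigma m(u_j-u_k)}$, $j<k$. After (R1), the lines of all three kinds together form a forest. A nonzero Fourier coefficient is therefore a single product over the lines, and the frequency of a line is $\pm\sum m_j$, summed over either one of its two sides. Arrows and dotted lines have bounded coefficients. A wavy line between trees $T$ and $T'$ contributes at most
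\[
2\kappa\Big|\sum_{j\in T}m_j\Big|^{1/2}\Big|\sum_{j\in T'}m_j\Big|^{1/2}\le2\kappa\prod_{j\in T\cup T'}(1+|m_j|)^{1/2},
\]
and no tree meets two wavy lines.\hfill$\blacksquare$\\

For basic $f_j=\varphi_jv_j$, let $\langle f_1\cdots f_n\rangle^R$ be the renormalized correlator at $r_1=\dots=r_n=1$, tested against $\prod\varphi_j(u_j)$. For a fixed smooth real loop $x$, let $\langle f_1\cdots f_n\rangle_x$ be the same sum of diagrams with $\E$ omitted. Both are extended multilinearly, with any letter $C$ erased. If $\xi$ has finite support, the field is a random trigonometric polynomial, and $\langle\cdot\rangle^R=\E\langle\cdot\rangle_x$.

\section{Construction of the modules}

\noindent{\bf 4.1. Summation of the diagrams.}
Let $t_1,\dots,t_n$ be commuting variables with $t_j^2=0$. We extend smooth functions to arguments with nilpotent increments by Taylor's formula. All series in the $t_j$ are finite sums. If $t^2=0$ and $\Psi\in\mathcal O$, then
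\[
\big((1+t\pi(f))\Psi\big)(q)=\big(1+tc_f(q)\big)\,\Psi\big(q-tf(q)\big).
\]
Hence, for basic $f_j$, the operator $G=(1+t_1\pi(f_1))\cdots(1+t_n\pi(f_n))$ has the form $(G\Psi)(q)=U(q)\Psi(g(q))$. Explicitly,
\begin{gather}
q_0=q,\qquad q_k=q_{k-1}-t_kf_k(q_{k-1}),\qquad g(q)=q_n,\label{steps}\\
U(q)=\big(1+t_1c_{f_1}(q_0)\big)\cdots\big(1+t_nc_{f_n}(q_{n-1})\big).\nonumber
\end{gather}
The operator $G$ determines the invertible element $U=G1$. It then determines $g$, as one sees by taking for $\Psi$ the Fourier coefficients of the loop.

The substitution $g$ acts separately at each $u$, and $q-g(q)$ is nilpotent. So the midpoint equation
\begin{equation}\label{mid}
\tfrac12\big(q+g(q)\big)=x
\end{equation}
has a unique solution $q$, found by iterating $q\mapsto x+\frac12(q-g(q))$. As a function of the variables $u$ and $x$, the displacement $\Delta=q-g(q)$ is a Laurent polynomial in $e_+(x)$ whose coefficients are trigonometric polynomials in $u$. Let $\Delta^0(u)$ be its constant term. Now substitute a smooth loop for $x$, and define
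\begin{equation}\label{Z}
Z_x(G)=\langle U(q)\rangle_p\,\exp\Big(\int L\big(-\log g'(q)\big)-\tfrac18D\big(\Delta^0,2\Delta-\Delta^0\big)\Big).
\end{equation}
Here $D(A,B)=\sum_{|m|\le M}d_mA_mB_{-m}$ in terms of Fourier coefficients, and
\[
L(y)=\sum_{m\ge2}\mu_m\theta_m\frac{y^m}{m!},\qquad
\theta_m=\sum_{\tau}\prod_{j=1}^m\epsilon_{j,\tau(j)},
\]
where $\tau$ runs over the $m$-cycles on $\{1,\dots,m\}$. By construction, $Z_x(G)$ depends only on the operator $G$ and not on its factorization.\\

\noindent{\bf Proposition 4.1.} {\it For every smooth real loop $x$,}
\[
Z_x(G)=\sum_{l\geq 0}\ \sum_{j_1<\dots<j_l}t_{j_1}\cdots t_{j_l}\,\langle f_{j_1}\cdots f_{j_l}\rangle_x .
\]

\noindent{\bf Proof.} The right side is the sum of the renormalized diagrams on all subsets of $\{1,\dots,n\}$. Each vertex $j$ has an extra factor $t_j\varphi_j$, which for type (d) becomes $-t_j\dot\varphi_j$ after integration by parts. A product that uses a vertex twice vanishes, so we never have to impose disjointness. On the circle the arrows are delta functions, so all vertices of a component sit at the same point $u$.

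\emph{Trees.} Put $s_j=t_jf_j(q_{j-1})$. By \eqref{steps},
\[
q_{k-1}=q-\sum_{j<k}s_j=g(q)+\sum_{j\ge k}s_j .
\]
Averaging these two expressions and using \eqref{mid}, we get $q_{k-1}\equiv x+\sum_{j\ne k}\epsilon_{jk}s_j$ modulo $t_k$. Since $s_j^2=0$, Taylor's formula for a smooth $\chi$ reads
\[
t_k\chi(q_{k-1})=t_k\sum_{S\not\ni k}\chi^{(|S|)}(x)\prod_{j\in S}\epsilon_{jk}\,t_jf_j(q_{j-1}).
\]
This is the recursion that builds a tree from the branches entering its root. By induction on the degree in the $t_j$, the expression $t_k\chi(q_{k-1})$ is the sum of all trees whose root is $k$ and carries $\chi$. In particular, the families of trees with roots of types (c) and (d) add up to $\langle U(q)\rangle_p$.

\emph{Dotted lines.} The trees with a root of type (b) add up to $\sum s_k=\Delta$, and the neutral ones to $\Delta^0$. So the unordered pairs of trees allowed by (R2) contribute
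\[
-\tfrac18\big(D(\Delta,\Delta)-D(\Delta-\Delta^0,\Delta-\Delta^0)\big)=-\tfrac18D(\Delta^0,2\Delta-\Delta^0).
\]

\emph{Loops.} A vertex $k$ on a loop receives one arrow from the loop, so together with its attached trees it gives $\ell_k=t_kf_k'(q_{k-1})$. The weights $\epsilon_{jk}$ depend only on the relative order of the vertices. Hence the loops with a given set $S$ of $m$ vertices contribute $\mu_m\theta_m\int\prod_{k\in S}\ell_k$. Since $\ell_k^2=0$, the sum over all $S$ is $\int L(\sum\ell_k)$. The chain rule applied to \eqref{steps} gives $g'(q)=\prod(1-\ell_k)=\exp(-\sum\ell_k)$.

Finally, summing over unordered families of loops and dotted pairs produces the exponential in \eqref{Z}.\hfill$\blacksquare$\\

\noindent{\bf 4.2. The main theorem.}
The next statement contains Theorem 4.2.a of \cite{FZ} (take $d=0$, $\mu=0$), Theorem 4.2.b (take $d=0$) and Theorem 4.3 (take $d_m=\xi_m^{-1}$).\\

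\noindent{\bf Theorem 4.1.} {\it Let $\kappa>0$, let $p$, $\mu_k$ and $d_m=d_{-m}$ be real, and assume \eqref{xi}.

\noindent i) The renormalized correlators converge as distributions when $r_1,\dots,r_n\to1$. The value $\langle f_1\cdots f_n\rangle^R$ does not depend on $M$ once $M\ge\sum\deg\varphi_j$.

\noindent ii) These values satisfy
\begin{gather}
\langle\cdots f_kf_{k+1}\cdots\rangle^R-\langle\cdots f_{k+1}f_k\cdots\rangle^R=\langle\cdots[f_k,f_{k+1}]\cdots\rangle^R,\label{comm}\\
\overline{\langle f_1\cdots f_n\rangle^R}=\langle f_n^*\cdots f_1^*\rangle^R.\label{herm}
\end{gather}

\noindent iii) There is an $\slh$-module with $C=1$, a nondegenerate invariant Hermitian form, and a cyclic vector $\Omega$ such that $(\Omega,f_1\cdots f_n\Omega)=\langle f_1\cdots f_n\rangle^R$.}\\

\noindent{\bf Proof.} The convergence follows from Proposition 3.1. It suffices to prove the other assertions of i) and ii) for $\langle\cdot\rangle_x$ with $x$ smooth. Indeed, applying $\E$ then proves them for finitely supported $\xi$, and Proposition 3.1 extends them to all $\xi$, with $d$ and $M$ held fixed.

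The cutoff enters \eqref{Z} only through $D(\Delta^0,\cdot)$, and $\Delta^0$ is a trigonometric polynomial of degree at most $\sum\deg\varphi_j$. This proves i).

Write $[f_k,f_{k+1}]=h+\lambda C$ with $h$ basic, and put $t=t_kt_{k+1}$ and $G_j=1+t_j\pi(f_j)$. By Proposition 2.1,
\[
G_kG_{k+1}=(1+t\lambda)\,G_{k+1}G_k\,\big(1+t\pi(h)\big).
\]
Thus $G=(1+t\lambda)\widetilde G$, where $\widetilde G$ is a product of $n+1$ factors of the same kind, with the additional square-zero variable specialized to $t$. The operators $G$ and $\widetilde G$ have the same substitution $g$, and their multipliers $U$ differ by the factor $1+t\lambda$. Therefore
\[
Z_x(G)=(1+t\lambda)Z_x(\widetilde G).
\]
By Proposition 4.1, the coefficient of $t_1\cdots t_n$ in this identity is \eqref{comm}.

For \eqref{herm}, conjugate a diagram and reverse the order of its vertices. This gives the corresponding diagram for $\bar f_n,\dots,\bar f_1$, multiplied by $(-1)^n$. Indeed, $\epsilon_{jk}$ changes sign at each vertex of type (a), the factor $i$ does so at types (c) and (d), and the vertices of type (b) come in pairs. Moreover, $\rho(u)$ is Hermitian, $\delta$, $D$ and $\mu_k$ are real, and neutrality is preserved.

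By \eqref{comm}, $\langle\cdot\rangle^R$ is a linear functional on the enveloping algebra of $\widehat\s$ modulo $C-1$. By \eqref{herm}, the form $(X,Y)=\langle X^*Y\rangle^R$ on this algebra is Hermitian. It satisfies $(fX,Y)=(X,f^*Y)$, so its radical is a left ideal. The quotient by the radical is the required module, and $\Omega$ is the class of $1$.\hfill$\blacksquare$\\

\noindent{\bf 4.3. Remarks on the hypotheses.}
These remarks are not used in the proof. We take $\gamma=i$, the case for which the theorems of \cite{FZ} are stated.\\

\noindent\emph{Condition \eqref{xi} is necessary.} Let $N(u)=\sum_{k\neq 0}\xi_ke^{iku}$, and let $\beta_k\ge0$ be the Fourier coefficients of $e^{N(u)-N(0)}$. For $f=e^{imu}e_+$, the diagrams with one, two and no arrows give, in this order,
\begin{equation}\label{two}
\langle f^*f\rangle^R=\kappa m+\frac{\mu_2}4+\Big((p^2+\kappa^2m^2)\beta_m+2\kappa\sum_{k>0}k\beta_{k-m}\Big).
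\end{equation}
Suppose that $\sum\xi_k<\infty$ but $\|\xi\|=\infty$, and take $m=0$ and $r_1=r_2=r<1$. The wavy diagram, which gives the last sum in \eqref{two}, is then at least $2\kappa e^{-N(0)}\sum_{k>0}k\xi_kr^{4k}$. It diverges as $r\to1$, while the other diagrams stay bounded.

Under \eqref{xi}, the case $m=0$ of \eqref{two} shows that $\sum|k|\beta_k<\infty$. Hence \eqref{two} equals $\kappa m+o(|m|)$ as $m\to-\infty$. So for these modules no choice of the $\mu_k$ makes the form positive, which answers, for $\gamma=i$, a question raised in the introduction of \cite{FZ}.\\

\noindent\emph{The cutoff cannot be removed first.} Let $p=0$, $d_m=\xi_m^{-1}=|m|^3$, $d_0=0$ and $M=\infty$. Average the renormalized correlator $\langle J^+J^-J^+J^-\rangle$ over the angles, at radii $(r,s,s,r)$. Let $P_r$ be the Poisson operator, let $\alpha_j(u)=v_j(x(r_je^{iu}))$, and put
\[
B^{jk}=P_{r_j}(\alpha_jP_{r_jr_k}\alpha_k)+P_{r_k}(\alpha_kP_{r_jr_k}\alpha_j).
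\]
A nonzero diagram with a dotted line consists of two neutral pairs, and these diagrams add up to $\frac1{16}\E\big(D(B^{12},\overline{B^{12}})-D(B^{14},B^{23})\big)$. Fix $r<1$ and let $s\to1$. The other diagrams stay bounded by Proposition 3.1. So does the second term here, since $|B^{14}_m|\le2r^{|m|}$ and $|B^{23}_m|\le2$. At $s=1$, Gaussian integration by parts and the Cauchy--Schwarz inequality give
\[
\xi_m^{-1}\E|B^{12}_m|^2\ge\Big|\E\,\frac{\p B^{12}_m}{\p x_m}\Big|^2\longrightarrow\Big(\E\int\alpha_2P_r\alpha_1\Big)^2>0\qquad(m\to\infty).
\]
By Fatou's lemma, the first term tends to infinity as $s\to1$. Thus with $M=\infty$ there is no joint limit $r_j\to1$.

\end{document}
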